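\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Fu}{\mathcal{F}^u}
\DeclareMathOperator{\length}{length}

\title{Partially hyperbolic endomorphisms of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a torus or infranilmanifold of any dimension, a codimension one partially hyperbolic endomorphism with hyperbolic linearisation is dynamically coherent and leaf conjugate to its linearisation. For an arbitrary linearisation on $\bbT^d$, we characterise the maps which have uniquely integrable centre and are leaf conjugate to the linear map. We also show that a transitive Anosov endomorphism with one-dimensional stable bundle can exist only on an infranilmanifold, and we construct an incoherent example on the product of a genus two surface and a circle.

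\medskip
\noindent\textbf{Keywords:} Partial hyperbolicity, Non-invertible dynamics, Dynamical coherence, Infranilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Partially hyperbolic endomorphisms of surfaces have been classified, beginning with a theorem of Hall and Hammerlindl \cite{HH1}: if such a map of $\bbT^2$ has hyperbolic linearisation, then it is dynamically coherent and leaf conjugate to that linearisation. In this paper we prove their theorem in every dimension, on tori and on infranilmanifolds, with no added hypothesis. We then study other linearisations and other manifolds, and give examples which show where the two-dimensional picture breaks down.

We first fix the definitions. Let $M$ be a closed connected manifold of dimension $d\geq 2$. A $C^1$ local diffeomorphism $f:M\to M$ is a \emph{partially hyperbolic endomorphism of codimension one} if there are a continuous $Df$-invariant line field $E^c$ and $k\geq1$ such that
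\[
\|Df^k v\|>\max\{1,\ \|Df^k|_{E^c(x)}\|\}
\]
for all $x\in M$ and all unit vectors $v$ in the quotient $T_xM/E^c(x)$. Equivalently, $f$ has an unstable cone family of dimension $d-1$, so for $d=2$ this is the notion used in \cite{HH1}. From now on we omit the words `of codimension one'. If $E^c$ is uniformly contracted, then $f$ is an Anosov endomorphism with one-dimensional stable bundle.

Each backward orbit of $f$ determines an \emph{unstable manifold}, an immersed copy of $\bbR^{d-1}$. Different unstable manifolds may cross. A \emph{centre curve} is a $C^1$ curve tangent to $E^c$, and a curve is \emph{complete} if it has infinite length in both directions. The map $f$ is \emph{dynamically coherent} if it preserves a foliation tangent to $E^c$. The bundle $E^c$ is \emph{uniquely integrable} if, moreover, every centre curve lies in a leaf of this foliation.

Let $\Gamma=\pi_1(M)$ and lift $f$ to a diffeomorphism $F$ of the universal cover $\tM$. Then $F\gamma=\varphi(\gamma)F$ for an injective homomorphism $\varphi:\Gamma\to\Gamma$. Suppose that $M$ is homotopy equivalent to an infranilmanifold $\Gamma\backslash G$. Here $G$ is a simply connected nilpotent Lie group, on which $\Gamma$ acts by affine maps whose linear parts form a finite group. The main example is $\bbT^d=\bbZ^d\backslash\bbR^d$. By \cite{Lee}, there is an affine map $A:G\to G$ with $A\gamma=\varphi(\gamma)A$, called the \emph{linearisation} of $f$. Its eigenvalues are those of its linear part on the Lie algebra. Following \cite{HH1}, we call $A$ \emph{hyperbolic} if no eigenvalue has modulus one and some eigenvalue has modulus less than one. When $f$ is dynamically coherent, we say it is \emph{leaf conjugate} to $A$ if $A$ is partially hyperbolic and there is a $\Gamma$-equivariant homeomorphism $\Phi:\tM\to G$ which takes centre leaves to centre leaves and satisfies
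\[
\Phi(F(\mathcal L))=A(\Phi(\mathcal L))
\]
for each centre leaf $\mathcal L$. Such a map descends to a leaf conjugacy $M\to\Gamma\backslash G$ in the usual sense.

On $\bbT^2$, incoherent examples were found in \cite{HH1,HSW,HH2}. Hall and Hammerlindl \cite{HH3} then proved coherence and leaf conjugacy for all maps without a periodic centre annulus, and Andersson and Ranter \cite{AR} proved them for all absolutely partially hyperbolic maps. In higher dimensions the invertible case is understood. Extending the theorem of Franks and Newhouse \cite{Fra,New}, Zhang \cite{Zha} showed that a codimension one partially hyperbolic diffeomorphism lives on a torus, has uniquely integrable centre, and is semiconjugate to a linear Anosov map. For non-invertible maps with $d\geq3$ we know of no corresponding result. Coherence appears there as a hypothesis, for instance in \cite{AC}. Our main result is the following.

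\begin{theorem}\label{thm:main}
Let $f$ be a partially hyperbolic endomorphism of a closed manifold homotopy equivalent to an infranilmanifold. If its linearisation $A$ is hyperbolic, then $A$ has a one-dimensional stable direction, and $f$ is dynamically coherent and leaf conjugate to $A$.
\end{theorem}

To go beyond this setting we need a replacement for periodic centre annuli. Let $M_0$ be $M$ if $E^c$ is orientable, and otherwise the double cover which orients $E^c$. The map $f$ lifts to $M_0$. We say that $f$ has a \emph{trap} if some complete centre curve in $M_0$ is disjoint from some unstable manifold in $M_0$. We will see that a map without wandering points has no trap. The next theorem makes no assumption on the topology of $M$.

\begin{theorem}\label{thm:manifolds}
Let $f:M\to M$ be a partially hyperbolic endomorphism with orientable centre and no trap. Then the action of $f$ on $H^1(M;\bbR)$ has a simple real eigenvalue $\lambda$, and all other eigenvalues have larger modulus. Moreover:
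\begin{enumerate}
\item if $|\lambda|<1$, then $M$ is homeomorphic to an infranilmanifold, the linearisation is hyperbolic, and $f$ is dynamically coherent and leaf conjugate to it;
\item if $|\lambda|>1$, then $\pi_1(M)$ is virtually nilpotent;
\item if $|\lambda|=1$, then $M$ fibres over the circle.
\end{enumerate}
\end{theorem}

In the third case $\pi_1(M)$ need not be virtually nilpotent, as shown by the map $(x,t)\mapsto(2x,t)$ on the mapping torus of a hyperbolic toral automorphism. The first case gives a non-invertible version of Franks' theorem on codimension one Anosov diffeomorphisms.

\begin{maincor}\label{cor:anosov}
If $M$ admits an Anosov endomorphism with one-dimensional stable bundle and no wandering points, then $M$ is homeomorphic to an infranilmanifold.
\end{maincor}

On tori we can treat every linearisation.

\begin{theorem}\label{thm:tori}
Let $f:\bbT^d\to\bbT^d$ be a partially hyperbolic endomorphism with linearisation $A$. The following are equivalent:
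\begin{enumerate}
\item $f$ has no trap;
\item $E^c$ is uniquely integrable and $f$ is leaf conjugate to $A$.
\end{enumerate}
Both hold if $f$ has no wandering points, and both hold if the characteristic polynomial of every positive power of $A$ is irreducible over $\mathbb{Q}$.
\end{theorem}

Our last result shows that Theorem \ref{thm:main} cannot be strengthened to give unique integrability. It also shows that on a general manifold, a contracting eigenvalue in cohomology implies neither coherence nor nilpotence.

\begin{theorem}\label{thm:examples}
There exist:
\begin{enumerate}
\item a partially hyperbolic endomorphism of $\bbT^3$ with hyperbolic linearisation whose centre bundle is not uniquely integrable;
\item a partially hyperbolic endomorphism of $S_2\times\bbS^1$, where $S_2$ is the closed orientable surface of genus two, which has an eigenvalue of modulus less than one on $H^1$ and admits no foliation tangent to $E^c$.
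\end{enumerate}
\end{theorem}

Some questions remain open. Outside of tori, we do not obtain a leaf conjugacy in cases (2) and (3) of Theorem \ref{thm:manifolds}. We do not classify maps with traps beyond Theorem \ref{thm:main}, and we do not know whether Corollary \ref{cor:anosov} holds when there are wandering points.

The proof in \cite{HH1} starts from the fact that a foliation of $\bbT^2$ lies close to a linear one. Nothing like this is available in higher dimensions, and in the first example above some centre curves run along an unstable direction of $A$. We instead study the Franks semiconjugacy on unstable manifolds, whose basic properties are collected in Section \ref{sec:leaves}. In Section \ref{sec:coherence} we use degree and dimension theory to show that the unstable part of the semiconjugacy is injective on each of them. Its fibres then form the centre foliation. The leaf conjugacy is built in Section \ref{sec:conjugacy} by Fuller's averaging \cite{Ful}, as in \cite{HH1}.

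Section \ref{sec:traps} studies traps through the homology classes of closed transversals, following ideas of Schwartzman, Plante and Sullivan \cite{Schw,Pla,Sul}. We prove Theorem \ref{thm:manifolds} in Section \ref{sec:manifolds} and Theorem \ref{thm:tori} in Section \ref{sec:tori}. The examples of Section \ref{sec:example} combine Smale's derived-from-Anosov construction with the skew product mechanism of \cite{RHRHU}, which was adapted to surface endomorphisms in \cite{HH1,HSW}.

\section{Unstable leaves}\label{sec:leaves}

Let $\pi:\tM\to M$ be the covering map. The letters $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise, a \emph{leaf} is a lift to $\tM$ of an unstable manifold, for any choice of backward orbit. We use the following standard consequences of the graph transform \cite{HPS,Prz}.

\begin{itemize}
\item[(U1)] Leaves are complete, diffeomorphic to $\bbR^{d-1}$, and uniformly transverse to $E^c$. Any sequence of leaves with base points in a compact set has a subsequence which converges to a leaf, in the $C^1$ sense on intrinsic balls about the base points.
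\item[(U2)] Both $F$ and $\Gamma$ take leaves to leaves, and $F$ expands leaves at a uniform exponential rate. Every leaf is of the form $\gamma F(L')$ with $\gamma\in\Gamma$ and $L'$ a leaf.
\item[(U3)] The leaves determined by backward orbits of $F$ form an $F$-invariant foliation $\Fu$ of $\tM$. Every leaf is a limit of $\Gamma$-translates of leaves of $\Fu$, since every finite orbit of $f$ lifts to an orbit of $F$.
\item[(U4)] Let $D_j$ be Lipschitz $(d-1)$-discs of a fixed radius, centred at $z_j$ and uniformly transverse to $E^c$, and let $n_j\to\infty$. After translating by $\Gamma$ and taking a subsequence, the discs $F^{n_j}(D_j)$, based at $F^{n_j}(z_j)$, converge to a leaf. For $C^1$ discs the convergence is $C^1$.
\end{itemize}

By (U2), a ball of radius $r$ in a leaf is covered by a translate of the $F^n$-image of a unit ball, with $n=O(\log r)$. Hence leaves have uniformly polynomial volume growth.

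Orient $E^c$ on $\tM$, and fix an angle so small that the closed cones of this angle about $E^c$ are transverse to all leaves. A piecewise $C^1$ curve is \emph{positive} if its velocity lies in the open cone about the positive direction of $E^c$. Some power of $F^{-1}$ takes positive curves to positive curves, and under backward iteration their tangent lines converge uniformly to $E^c$. Passing to an iterate changes neither $E^c$ nor the leaves, and we do so whenever we need this invariance.

\begin{prop}\label{prop:once}
A positive curve meets each leaf at most once. There is $\delta>0$ such that
\begin{enumerate}
\item a complete positive curve which passes within $\delta$ of a leaf crosses it nearby, and
\item the part of a leaf inside a ball of radius $\delta$ lies in a single plaque of intrinsic diameter less than $1$.
\end{enumerate}
Each leaf $L$ is closed and embedded. Its complement has two components $L^-$ and $L^+$, and positive curves cross $L$ from $L^-$ to $L^+$.
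\end{prop}

\begin{proof}
A positive curve meeting a leaf of $\Fu$ twice yields a closed transversal to $\Fu$. By Haefliger's theorem, which holds for $C^0$ foliations \cite{Sol}, a codimension one foliation with a null-homotopic closed transversal has a leaf with non-trivial holonomy. This is impossible, as the leaves are simply connected.

Item (1) follows from uniform transversality. For leaves of $\Fu$, item (2) holds because two nearby plaques are met by a common positive curve. By (U3), the first claim and (2) pass to all leaves. By (2) each leaf is closed and embedded, and so it separates the simply connected manifold $\tM$.
\end{proof}

In particular, a complete positive curve in $\tM$ cannot return close to itself, and so is unbounded. We also get a version of the `length versus volume' principle used in \cite{HH1}.

\begin{cor}\label{cor:finite}
If $Y$ is a subset of a leaf and the diameters of $F^n(Y)$ in $\tM$ are bounded for $n\geq0$, then $Y$ is finite.
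\end{cor}

\begin{proof}
Given any finite subset of $Y$, its image under a large iterate is $1$-separated in its leaf, and therefore $\delta$-separated in $\tM$. This bounds its cardinality.
\end{proof}

\section{Dynamical coherence}\label{sec:coherence}

Let $f$ be as in Theorem \ref{thm:main}. Give $G$ a left-invariant metric preserved by $\Gamma$, and choose a smooth equivariant map $P:\tM\to G$. Every continuous equivariant map $\tM\to G$ is a lift of a homotopy equivalence. It is therefore a finite distance from $P$, is proper of degree $\pm1$, and is a quasi-isometry. The maps $PF$ and $AP$ are a finite distance apart.

Since $1$ is not an eigenvalue, $A$ has a fixed point, and after conjugating by a translation we may assume that $A$ is an automorphism. Let $G^s$ and $G^u$ be its stable and unstable subgroups. They consist of the elements with bounded forward orbit and bounded backward orbit, respectively. The automorphism $A$ normalises the finite group of linear parts of $\Gamma$, so a power of $A$ commutes with this group. Hence $\Gamma$ permutes the left cosets of $G^s$, and also those of $G^u$.

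We recall the Franks semiconjugacy \cite{Fra,AH}. For a non-invertible map it need not commute with $\Gamma$.

\begin{lem}
There is a continuous map $H:\tM\to G$, a finite distance from $P$, with $HF=AH$.
\end{lem}

\begin{proof}
Let $G=G_1\supset G_2\supset\cdots$ be the lower central series. Suppose that $H_j$ is continuous and a finite distance from $P$, and that the bounded function $e(x)=(AH_j(x))^{-1}H_j(Fx)$ takes values in $G_j$. This holds for $H_1=P$. As $A$ acts on the vector space $G_j/G_{j+1}$ without eigenvalues of modulus one, geometric series give a bounded continuous solution $z$ of $Az-z\circ F=e$ in that space. Multiply $H_j$ on the right by a bounded continuous lift of $z$ to obtain $H_{j+1}$. The process ends because $G$ is nilpotent.
\end{proof}

\begin{lem}
The group $G^s$ is one-dimensional.
\end{lem}

\begin{proof}
Let $D$ be a closed disc in a leaf of $\Fu$. Its backward iterates have bounded diameter, so $H(D)$ lies in a coset of $G^u$. The forward iterates of a fibre of $H$ have bounded diameter, so $H|_D$ is finite-to-one by Corollary \ref{cor:finite}. A finite-to-one continuous map on a compact metric space cannot lower dimension \cite[Chapter VI]{HW}. Thus $\dim G^u\geq d-1$, while $G^s$ is non-trivial by assumption.
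\end{proof}

Put $N=G^u$. This subgroup has codimension one in a nilpotent group, so it is normal. Writing elements of $G$ as products $w\exp(tX)$, where $w\in N$ and $X$ generates $G^s$, identifies $G$ with $N\times\bbR$. In these coordinates
\[
A(w,t)=(Bw,\lambda t),
\]
where $B$ is an expanding automorphism of $N$ and $|\lambda|<1$. The group $\Gamma$ acts by product maps, and its action on $\bbR$ is isometric. Let $u:\tM\to N$ be the first coordinate of $H$, and let $h:\tM\to\bbR$ be the second coordinate of $P$. Then
\[
uF=Bu\qquad\text{and}\qquad |hF-\lambda h|\leq C.
\]
We call $h$ the \emph{height}, and the $h$-preimage of a compact interval a \emph{slab}.

\begin{lem}\label{lem:slab}
The map $u$ is $\Gamma$-equivariant and is proper on slabs. The oscillation of $h$ on leaves is uniformly bounded. The restriction of $u$ to each leaf is proper and finite-to-one.
\end{lem}

\begin{proof}
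For $n\geq0$, both $A^nH(\gamma x)$ and $A^n\gamma H(x)$ are a bounded distance from $\varphi^n(\gamma)PF^n(x)$. So $H(\gamma x)$ and $\gamma H(x)$ lie in the same coset of $G^s$, which says that $u$ is equivariant. Hence $(u,h):\tM\to G$ is equivariant, and so is proper.

Let $x,y$ lie in one leaf. By (U2), $x=\gamma Fx'$ and $y=\gamma Fy'$ with $x',y'$ in one leaf, and
\[
|h(x)-h(y)|\leq|\lambda|\,|h(x')-h(y')|+2C.
\]
As we repeat this, the two points approach each other. Therefore $|h(x)-h(y)|\leq 2C/(1-|\lambda|)$.

If also $u(x)=u(y)$, then $F^nx$ and $F^ny$ have the same value of $u$ and a bounded difference in height. They remain a uniformly bounded distance apart, and Corollary \ref{cor:finite} applies.
\end{proof}

We note a consequence of finiteness:
\begin{equation}\label{eq:light}
\begin{gathered}
\text{within a compact subset of a leaf, a connected set has small diameter}\\
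\text{whenever its image under $u$ has sufficiently small diameter.}
\end{gathered}
\end{equation}
Otherwise a Hausdorff limit would give a non-trivial continuum on which $u$ is constant.

For the next three lemmas, replace $F$ by a power and $\Gamma$ by a finite index subgroup $\Gamma_0$, so that both preserve the orientations of $\tM$, $E^c$, $N$ and $\bbR$. Orient each leaf $L$ as the boundary of $L^-$, and let $\deg L$ be the degree of the proper map $u:L\to N$.

\begin{lem}\label{lem:degree}
For a suitable orientation of $N$, every leaf has degree $0$ or $1$.
\end{lem}

\begin{proof}
The half-spaces $N\times(t,\infty)$ are connected and $P$ has an equivariant homotopy inverse. So any two points of $\{h>t+C\}$ are joined by a path in $\{h>t\}$. It follows that all points far above a leaf $L$ lie on one side of it, and similarly for all points far below, where `far' is uniform in $L$. Put $\epsilon(L)=1$ if the upper points lie in $L^+$ and the lower points in $L^-$. Put $\epsilon(L)=-1$ in the opposite case, and $\epsilon(L)=0$ if they all lie on the same side.

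Let $Z=\{h=t\}$ be a regular level, oriented as the boundary of $\{h<t\}$. The function $\mathbf 1_{L^-}-\epsilon(L)\mathbf 1_{\{h<t\}}$ is equal to a single constant outside some slab. Thus $L-\epsilon(L)Z$ bounds a locally finite chain in a slab. Since $u$ is proper on slabs, $\deg L=\epsilon(L)\deg(u|_Z)$. As $(u,h)$ has degree $\pm1$, so does $u|_Z$. It remains to show that $\epsilon$ does not take both values $1$ and $-1$.

The second coordinate of $H$ is not constant, and any two nearby points can be joined to a common point by positive arcs. So this coordinate takes different values at the ends of some positive arc. The backward iterates of this arc are positive arcs along which the change in $h$ tends to $+\infty$, or else tends to $-\infty$. Consider the first case. The $\Gamma_0$-translates of a leaf have the same value of $\epsilon$, and they occur within a bounded distance of every height. If $\epsilon(L)=-1$, one of our arcs would therefore run from $\gamma L^+$ to $\gamma L^-$ for some $\gamma\in\Gamma_0$. This contradicts Proposition \ref{prop:once}. The second case excludes $\epsilon(L)=1$ in the same way.
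\end{proof}

If $V\subset N$ is open and connected, a \emph{sheet} of $L$ over $V$ is a component $U$ of $L\cap u^{-1}(V)$. The map $u:U\to V$ is proper and so has a degree. The degrees of the sheets over $V$ sum to $\deg L$. We use the dynamics to magnify a sheet until it looks like a union of entire leaves.

\begin{lem}\label{lem:nonneg}
Every sheet has non-negative degree.
\end{lem}

\begin{proof}
Let $U$ be a sheet of $L$ over $V$ and take $x\in U$. Choose $\gamma_n\in\Gamma_0$ so that the points $\gamma_nF^nx$ stay in a compact set. Then $U_n=\gamma_nF^n(U)$ is a sheet over $V_n=\gamma_nB^n(V)$ with the same degree as $U$. All of the $U_n$ lie in one slab.

As $|\lambda|<1$, the heights $h(F^nx)$ are bounded, so the $\gamma_n$ translate $\bbR$ by bounded amounts $t_n$. The action of $\gamma_n$ on $N$ is a composition of one of finitely many linear parts, conjugation by $\exp(t_nX)$, and a left translation. These maps are uniformly bi-Lipschitz. Since $B$ is expanding, every compact subset of $N$ lies in $V_n$ for large $n$. Hence, given a compact subset of $\tM$ and $r>0$, for large $n$ the sheet $U_n$ contains the intrinsic $r$-ball about each of its points in that compact set.

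By (U1) and Proposition \ref{prop:once}(2), a subsequence of $U_n$ converges to a closed hypersurface $U_\infty$ which is a locally finite disjoint union of leaves. Locally this is the convergence of a single plaque to a single plaque. It respects orientations, since these are determined by $E^c$. The degree over a fixed point of $N$ can be computed within a fixed compact part of the slab. So for large $n$ in the subsequence, the degree of $U_n$ equals that of $U_\infty$. This is a sum of degrees of leaves, and is non-negative by Lemma \ref{lem:degree}.
\end{proof}

The next step is in the spirit of the theory of light sense-preserving maps \cite{TY}. We use two classical results from \cite{HW}. \emph{Hopf's extension theorem} states that if $Y$ is a compact metric space of dimension at most $n$ and $Y'\subset Y$ is closed, then a map $Y'\to\bbS^{n-1}$ extends over $Y$ whenever its obstruction class in $\check H^n(Y,Y';\bbZ)$ vanishes. \emph{Lebesgue's covering theorem} states that every sufficiently fine open cover of an $n$-disc has multiplicity at least $n+1$.

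\begin{lem}\label{lem:positive}
Every sheet has positive degree.
\end{lem}

\begin{proof}
Suppose that a sheet $U$ over $V$ has degree zero. By additivity and Lemma \ref{lem:nonneg}, every sheet contained in $U$ over a smaller set also has degree zero. Fix a closed $(d-1)$-disc $D\subset U$. Identify $N$ with $\bbR^{d-1}$ and tile it by closed cubes of side $\varepsilon$, small enough that all cubes meeting $u(D)$ lie in $V$.

For such a cube $Q$, let $Y=U\cap u^{-1}(Q)$ and $Y'=U\cap u^{-1}(\partial Q)$. The obstruction to extending $u:Y'\to\partial Q$ over $Y$ lies in
\[
\check H^{d-1}(Y,Y')=H^{d-1}_c(Y\setminus Y').
\]
This group has one copy of $\bbZ$ for each sheet in $U$ over the interior of $Q$, and the obstruction is the list of their degrees. It vanishes, so the extension exists. Together these extensions give a continuous map $u'$ from $D$ to the $(d-2)$-skeleton of the tiling, with $|u'-u|\leq C\varepsilon$.

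The skeleton has an open cover of multiplicity at most $d-1$ by sets of diameter less than $\varepsilon$. The components of their preimages under $u'$ form an open cover of $D$ of multiplicity at most $d-1$. By \eqref{eq:light}, its mesh tends to zero with $\varepsilon$. This contradicts Lebesgue's theorem.
\end{proof}

\begin{prop}\label{prop:homeo}
The map $u$ takes each leaf homeomorphically onto $N$.
\end{prop}

\begin{proof}
Suppose that $u(x)=u(y)$ for distinct points of a leaf $L$. By \eqref{eq:light}, they lie in different sheets over a small ball about $u(x)$. Lemma \ref{lem:positive} then gives $\deg L\geq2$, contradicting Lemma \ref{lem:degree}. So $u|_L$ is injective. It is open by invariance of domain and closed by properness, and so it is a homeomorphism onto $N$.
\end{proof}

Return now to the original $F$ and $\Gamma$. The rest of the proof of Theorem \ref{thm:main} uses only the following properties, which we will meet again in Section \ref{sec:tori}.

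\begin{itemize}
\item[$(*)$] We have $G=N\times\bbR$, the group $\Gamma$ acts by product maps which are isometric on $\bbR$, and $A(w,t)=(Bw,\lambda t)$ is partially hyperbolic with centre leaves $\{w\}\times\bbR$. The map $(u,h):\tM\to N\times\bbR$ is continuous and equivariant, $uF=Bu$, and $u$ takes each leaf homeomorphically onto $N$.
\end{itemize}

\begin{prop}\label{prop:foliation}
Assume $(*)$. Then the fibres of $u$ are $C^1$ lines tangent to $E^c$, and they form a foliation invariant under $F$ and $\Gamma$. In particular, $f$ is dynamically coherent.
\end{prop}

\begin{proof}
In a foliation box of $\Fu$ with transverse coordinate $s$, the map $(u,s)$ is continuous and injective. By invariance of domain it is a chart, so the components of the fibres form a topological foliation. A fibre meets every leaf of $\Fu$ exactly once, and the leaves which meet a given component fill an open set. Since $\tM$ is connected, each fibre is connected. It is not compact, as $(u,h)$ is onto. Invariance is immediate from $(*)$.

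It remains to show that the fibres are $C^1$ and tangent to $E^c$. For this it is enough to prove the following: if $x_j\neq y_j$ both converge to $x$ and $u(x_j)=u(y_j)$, then in a smooth chart the lines through $x_j$ and $y_j$ converge to $E^c(x)$.

Suppose not. Along a subsequence there are smooth discs $D_j$ of fixed radius, uniformly transverse to $E^c$, which are centred at $x_j$ and contain $y_j$. Let $n_j$ be the first time at which the distance between the iterates of $x_j$ and $y_j$, measured inside the iterate of $D_j$, exceeds $1$. Then $n_j\to\infty$, and this distance is at most $\|Df\|$. By (U4), translates of these pairs accumulate on two distinct points of one leaf. They have the same image under $u$, which contradicts $(*)$.
\end{proof}

\section{Leaf conjugacy}\label{sec:conjugacy}

We continue to assume $(*)$. The map $(u,h)$ already matches the centre leaves of $F$ with those of $A$, and we only need to make it injective along them. Let $c_x:\bbR\to\tM$ be the positive arc length parametrisation of the centre leaf with $c_x(0)=x$. It depends continuously on $x$.

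\begin{lem}\label{lem:long}
There is $T>0$ such that $|h(c_x(T))-h(c_x(-T))|>1$ for all $x$.
\end{lem}

\begin{proof}
Otherwise there are points $x_j$ and $y_j=c_{x_j}(t_j)$ with $|t_j|\to\infty$ and $|h(x_j)-h(y_j)|\leq1$. Since $(u,h)$ is proper and equivariant, we may translate and assume that $x_j\to x$ and $y_j\to y$. Then $u(x)=u(y)$, so $y=c_x(t)$ for some $t$. For large $j$, the arc $c_{x_j}([t-1,t+1])$ crosses the leaf $\Fu(y_j)$. The centre leaf of $x_j$ meets $\Fu(y_j)$ only at $y_j$. Hence $|t_j-t|\leq1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:conjugacy}
If $(*)$ holds, then $f$ is leaf conjugate to $A$.
\end{prop}

\begin{proof}
Define
\[
\bar h(x)=\frac1{2T}\int_{-T}^{T}h(c_x(s))\,ds .
\]
This function is continuous. It is equivariant, even under elements of $\Gamma$ which reverse $E^c$, because the interval of integration is symmetric. By Lemma \ref{lem:long}, its derivative along a centre leaf has absolute value greater than $1/2T$. So $\bar h$ maps each centre leaf bijectively onto $\bbR$. Thus $\Phi=(u,\bar h)$ is an equivariant continuous bijection, and a homeomorphism by invariance of domain. It takes $u^{-1}(w)$ to $\{w\}\times\bbR$, and the identity $uF=Bu$ shows that it is a leaf conjugacy.
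\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We showed that $G^s$ is one-dimensional, and Proposition \ref{prop:homeo} completes the verification of $(*)$. Now apply Propositions \ref{prop:foliation} and \ref{prop:conjugacy}.
\end{proof}

\section{Traps}\label{sec:traps}

In this section $M$ is arbitrary. We replace it by $M_0$, so that positive curves are defined in $M$, and pass to an iterate for which preimages of positive curves are positive. We first show that a trap can be made invariant.

\begin{lem}\label{lem:trap}
If $f$ has a trap, then there are $k\geq1$ and a non-empty compact union $\Sigma$ of complete centre curves such that $f^{-k}(\Sigma)\subset\Sigma$ and $\Sigma$ is disjoint from some unstable manifold.
\end{lem}

\begin{proof}
Let $W_0$ be an unstable manifold which misses a complete centre curve, and choose unstable manifolds $W_n$ with $f(W_{n+1})=W_n$. Let $\Sigma_n$ be the union of all complete centre curves which miss $W_n$. These curves stay at distance at least $\delta$ from $W_n$, so $\Sigma_n$ is compact. Also $f^{-1}(\Sigma_n)\subset\Sigma_{n+1}$. For some $n$ and $k\geq1$, the closures of $W_n$ and $W_{n+k}$ are within $\delta/2$ in the Hausdorff distance. Then $f^{-k}(\Sigma_n)\subset\Sigma_{n+k}\subset\Sigma_n$.
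\end{proof}

\begin{cor}\label{cor:wandering}
A partially hyperbolic endomorphism without wandering points has no trap.
\end{cor}

\begin{proof}
Such a map has dense recurrent points. This property passes to iterates, and to the lift to $M_0$, which commutes with the covering involution. Suppose there is a trap, and take $y\notin\Sigma$ within $\delta/4$ of $\Sigma$. Every point $z$ near $y$ is the centre of a small disc which is transverse to $E^c$ and disjoint from $\Sigma$. The images of this disc under $f^{kn}$ are also disjoint from $\Sigma$. By (U4) and Proposition \ref{prop:once}(1), the distance from $f^{kn}(z)$ to $\Sigma$ is at least $\delta/2$ for all large $n$. So no point near $y$ is recurrent for $f^k$, a contradiction.
\end{proof}

For the rest of the section, suppose that $f$ has no trap. Call $U\subset\tM$ a \emph{future set} if every positive curve starting in $U$ stays in $U$. The side $L^+$ of a leaf is an example. As the cones are open, $\partial U$ is locally a Lipschitz graph, uniformly transverse to $E^c$. A positive curve passing through $\partial U$ goes from the exterior of $U$ to its interior.

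\begin{lem}\label{lem:crossing}
There are $k\geq1$ and $R>0$ with the following property. If $\sigma$ is a positive arc in $M$ of length $R$, $U$ is a future set and $z\in\partial U$, then some arc $\tilde\sigma$ with $\pi F^k\tilde\sigma=\sigma$ crosses $\partial U$ within $\delta$ of $z$.
\end{lem}

\begin{proof}
Otherwise, for each $j$ there is a counterexample with $k=2j$ and $R=j\|Df\|^j$. Let $\sigma_j$ be a lift of its arc under $f^j$, and let $D_j\subset\partial U$ be a disc of fixed small radius about its point $z$. Then $\sigma_j$ has length at least $j$, and its interior misses $\pi F^j(D_j)$. Along a subsequence, the arcs $\sigma_j$, based at their midpoints, converge to a complete centre curve. By (U4), we may assume that the discs $\pi F^j(D_j)$ converge to an unstable manifold. These limits intersect because there is no trap. The intersection is transverse and so persists for large $j$, a contradiction.
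\end{proof}

\begin{lem}\label{lem:transitive}
Any point of $M$ can be joined to any other by a positive curve of uniformly bounded length. The positive loops at a base point generate $\Gamma$ as a group.
\end{lem}

\begin{proof}
Positive loops exist: take an almost closed orbit segment of a smooth vector field inside the cones, and close it up. The points reached from a given point by positive curves form a non-empty open set $U\subset M$. If $U\neq M$, apply Lemma \ref{lem:crossing} to $\pi^{-1}(U)$ and to an arc running around a positive loop $\ell$. Then a positive loop in $f^{-k}(\ell)$ enters $U$ from outside. This is impossible, since it could never leave. So $U=M$, and the bound on length follows from compactness of $M\times M$.

Every path is homotopic to a concatenation of positive arcs and their reverses. For each point $x$, choose positive paths $p_x$ from the base point to $x$ and $q_x$ back again. If $\beta$ is a positive arc from $x$ to $y$, then $p_x\beta p_y^{-1}\simeq(p_x\beta q_y)(p_yq_y)^{-1}$. The second claim follows.
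\end{proof}

The next lemma is an adaptation of Plante's argument for leaves of polynomial growth \cite{Pla}.

\begin{lem}\label{lem:homology}
No positive loop is zero in $H_1(M;\bbR)$.
\end{lem}

\begin{proof}
Suppose that $\ell$ is such a loop. Then $\ell'=f^{-k}(\ell)$ is a null-homologous union of positive loops. Fix a leaf $L$. By Lemma \ref{lem:crossing} with $U=L^+$, every unit ball in $L$ meets $\pi^{-1}(\ell')$.

Smooth the loops of $\ell'$ and thicken them to thin immersed tubes foliated by positive curves. Transverse bump forms on these tubes sum to a closed $(d-1)$-form $\eta$ which is Poincar\'e dual to $\ell'$. (If $M$ is not orientable, we twist forms by the orientation bundle.) The lift of $\eta$ is non-negative on $L$, and its integral over each ball of radius $2$ in $L$ is at least $1$. Also $\eta=d\zeta$ for a form $\zeta$ on $M$.

Let $\chi=e^{-\varepsilon r}$, where $r$ is the distance in $L$ from a fixed point. By polynomial growth, $\chi$ is integrable, and Stokes' theorem gives
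\[
c\int_L\chi\ \leq\ \int_L\chi\eta\ =\ -\int_L d\chi\wedge\zeta\ \leq\ C\varepsilon\int_L\chi ,
\]
with $c$ and $C$ independent of $\varepsilon\in(0,1)$. This fails for small $\varepsilon$.
\end{proof}

Let $K\subset H_1(M;\bbR)$ be the closed convex cone generated by the positive loops at a base point. It contains the class of every positive loop, as we see by joining a large multiple of the loop to the base point.

We use the Perron--Frobenius theorem in the following form \cite[Chapter 1]{BP}. Suppose that a linear map sends each non-zero vector of a non-zero closed convex cone, containing no line, into the interior of that cone. Then it has a simple positive eigenvalue which exceeds all others in modulus. The eigenvector lies in the interior of the cone, and the corresponding eigenvector of the transpose lies in the interior of the dual cone.

\begin{prop}\label{prop:perron}
The map $f^*$ on $H^1(M;\bbR)$ has a simple real eigenvalue $\lambda$, and all its other eigenvalues have larger modulus. It has a $\lambda$-eigenvector $a$ such that $a(\ell)\geq c\length(\ell)$ for every positive loop $\ell$. The map $f_*$ has a $\lambda$-eigenvector in the interior of $K$.
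\end{prop}

\begin{proof}
By Lemma \ref{lem:transitive}, $K$ has non-empty interior. If $K$ were all of $H_1(M;\bbR)$, some positive integer combination of positive loops at the base point would vanish, contradicting Lemma \ref{lem:homology}. So the dual cone $K^*\subset H^1(M;\bbR)$ is non-zero and contains no line.

Take $k$ and $R$ from Lemma \ref{lem:crossing}, and let $m$ be the number of sheets of the covering $f$. The transfer map $\mathcal T=m^k(f^*)^{-k}$ satisfies $(\mathcal Tb)(\ell)=b(f^{-k}\ell)$. We claim that for each non-zero $b\in K^*$ there is $c>0$ with
\begin{equation}\label{eq:transfer}
(\mathcal Tb)(\ell)\geq c\length(\ell)\quad\text{for all positive loops }\ell.
\end{equation}

Fix a lift $x_0$ of the base point, and define
\[
g(x)=\inf\{\,b(\gamma):\text{ there is a positive curve from $x$ to $\gamma x_0$}\,\}.
\]
This is finite, by Lemma \ref{lem:transitive} and because $b\geq0$ on positive loops. The function $g$ is non-decreasing along positive curves, and $g(\gamma x)=g(x)+b(\gamma)$. In particular, its increment along an arc in $M$ is well defined.

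Choose $\gamma$ with $b(\gamma)>0$ and a path $\beta$ from $x_0$ to $\gamma x_0$. For each $t$ between $g(x_0)$ and $g(\gamma x_0)$, the future set $\{g>t\}$ has a boundary point on $\beta$. Let $\sigma$ be a positive arc of length $R$. By Lemma \ref{lem:crossing}, $g$ passes the value $t$ along an arc $\tilde\sigma$ which comes within $\delta$ of $\beta$ and satisfies $\pi F^k\tilde\sigma=\sigma$. The number of arcs with these last two properties is at most a constant $C$ independent of $\sigma$. So the increments of $g$ along the $m^k$ arcs of $f^{-k}(\sigma)$ sum to at least $b(\gamma)/C$. Cutting a large multiple of $\ell$ into arcs of length $R$ proves \eqref{eq:transfer}.

The norm of the class of $\ell$ is at most $C\length(\ell)$, so \eqref{eq:transfer} places $\mathcal Tb$ in the interior of $K^*$. The proposition follows from the Perron--Frobenius theorem, and from \eqref{eq:transfer} applied to the eigenvector.
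\end{proof}

The statement about eigenvalues passes from an iterate to the original map, with the same eigenvectors. Let $h:\tM\to\bbR$ be any smooth function with $h(\gamma x)=h(x)+a(\gamma)$. Then $hF-\lambda h$ is $\Gamma$-invariant. Closing up a positive curve $\sigma$ from $x$ to $y$ by Lemma \ref{lem:transitive}, we obtain
\begin{equation}\label{eq:height}
|hF-\lambda h|\leq C\qquad\text{and}\qquad h(y)-h(x)\geq c\length(\sigma)-C .
\end{equation}

\section{The underlying manifold}\label{sec:manifolds}

We retain the assumptions and notation under which \eqref{eq:height} was proved. After passing to an iterate, $\lambda>0$. Fix a smooth vector field $X$ on $M$ whose orbits are positive. As in the classification of expanding maps \cite{Fra,Gro}, we estimate the growth of $\Gamma$ and apply Gromov's theorem that a finitely generated group of polynomial growth is virtually nilpotent.

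\begin{lem}\label{lem:growth}
If $\lambda\neq1$, then $\Gamma$ has polynomial growth. If $\lambda<1$, then $\tM$ is also contractible.
\end{lem}

\begin{proof}
Suppose that $\lambda>1$. Choose finitely many positive loops which generate $\Gamma$. For each generator $\ell$ we have $a(f^{-n}\ell)=m^n\lambda^{-n}a(\ell)$, so $f^{-n}(\ell)$ has total length at most $Cm^n\lambda^{-n}$. Given $r$, let $n$ be least with $\lambda^n\geq r$. A word of length at most $r$ has $m^n$ lifts under $f^n$, of total length at most $Cm^n$. One of them has length at most $C$. There are at most $Cm^{2n}$ homotopy classes of such paths between the $m^n$ preimages of the base point, and each determines one element of $\Gamma$. This bound is polynomial in $r$.

Suppose that $\lambda<1$. As in Lemma \ref{lem:slab}, $h$ has uniformly bounded oscillation on leaves. The set of points whose $X$-orbit meets a given leaf $L$ is open. It is also closed, since $L$ is closed and \eqref{eq:height} bounds the time needed to reach $L$ in terms of the difference in height. So every orbit meets $L$ exactly once, and $\tM\cong L\times\bbR$ is contractible. For paths whose heights are within a fixed bound of those of $L$, the projection $p_L:\tM\to L$ along $X$ moves points a bounded distance and multiplies lengths by a bounded factor. These bounds are independent of $L$.

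Given $r$, let $n$ be least with $\lambda^nr\leq1$. If $\gamma$ has word length at most $r$, join $x_0$ to $\gamma x_0$ by a path of length at most $Cr$. Its image under $F^n$ has length at most $Cr^C$, and $h$ has bounded oscillation on this image. Project it to the leaf $\Fu(F^nx_0)$. We see that $\varphi^n(\gamma)F^nx_0$ is a bounded distance from the ball of radius $Cr^C$ about $F^nx_0$ in that leaf. These points are uniformly separated as $\gamma$ varies, and leaves have polynomial growth. Hence $\Gamma$ does too.
\end{proof}

If $\lambda<1$, then $M$ is aspherical and $\Gamma$ is finitely generated, torsion-free and virtually nilpotent. Every such group is the fundamental group of an infranilmanifold \cite{Dek}. So $M$ is homotopy equivalent to some $\Gamma\backslash G$, and $f$ has a linearisation $A$.

\begin{lem}\label{lem:hyperbolic}
If $\lambda<1$, then $A$ is hyperbolic.
\end{lem}

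\begin{proof}
The class $a$ extends to a homomorphism $\tau:G\to\bbR$ with $\tau(\gamma g)=\tau(g)+a(\gamma)$. The linear part $\mathcal A$ of $A$ satisfies $\tau\mathcal A=\lambda\tau$. It is enough to show that $\mathcal A$ is expanding on $N=\ker\tau$.

Since $\lambda\neq1$, some level $N_0=\{\tau=t_0\}$ is $A$-invariant. Choose smooth equivariant maps $P:\tM\to G$ and $P':G\to\tM$, and take $h=\tau P-t_0$. The continuous function $\lim\lambda^nhF^{-n}$ is a finite distance from $h$, so it has a zero $x$, and its zero set is $F$-invariant. Hence all backward iterates of $L=\Fu(x)$ lie in one slab.

Given a path in $N_0$, apply in turn the maps $P'$, $p_L$, $F^{-n}$ and $P$, and then project back to $N_0$ along the left cosets of a transverse one-parameter subgroup. The map $F^{-n}$ contracts lengths in $L$ exponentially. The other maps multiply lengths by factors bounded independently of $n$. The composition is within some distance $C_n$ of $A^{-n}$. So for a fixed large $n$,
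\[
|\mathcal A^{-n}w|\leq\tfrac12|w|+C\qquad\text{for all }w\in N,
\]
where $|w|$ is the distance in $N$ to the identity. Thus every orbit of $\mathcal A^{-n}$ in $N$ eventually stays in one fixed compact set. This forces all eigenvalues of $\mathcal A$ on $N$ to have modulus greater than one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
The eigenvalue is given by Proposition \ref{prop:perron}. Case (1) follows from Lemma \ref{lem:hyperbolic} and Theorem \ref{thm:main}, whose leaf conjugacy provides the homeomorphism. Case (2) follows from Lemma \ref{lem:growth}. In case (3) the eigenvalue is simple and rational, so we may scale $a$ to be an integer class. By \eqref{eq:height}, averaging $h$ over long orbit segments of $X$ gives a smooth function with the same periods and with positive derivative along $X$. It descends to a submersion $M\to\bbS^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anosov}]
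There is no trap, by Corollary \ref{cor:wandering}. Work on $M_0$, and apply $F^n$ to a centre arc of length $r$. By \eqref{eq:height},
\[
|\lambda|^n(cr-C)-C_n\leq Cr\sup\|Df^n|_{E^c}\|.
\]
Letting $r\to\infty$ and then taking $n$ large shows that $|\lambda|<1$. By Theorem \ref{thm:manifolds}, $M_0$ is aspherical with virtually nilpotent fundamental group, and the linearisation on $M_0$ is hyperbolic. The same then holds for $M$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Classification on tori}\label{sec:tori}

In this section $M=\bbT^d$, so that $\tM=G=\bbR^d$, the map $A$ is linear, and $F-A$ is periodic. Note that $M_0$ is also a torus.

\begin{prop}\label{prop:notrap}
If $f$ has no trap, then $E^c$ is uniquely integrable and $f$ is leaf conjugate to $A$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:perron} on $M_0$. Regard $a$ as a linear function $h$ on $\bbR^d$, let $N$ be its kernel, and let $e$ be the eigenvector in the interior of $K$. Then $\bbR^d=N\oplus\bbR e$. The eigenvalues of $B=A|_N$ have modulus greater than $|\lambda|$. They also have modulus greater than $1$; when $|\lambda|<1$ this was shown in Lemma \ref{lem:hyperbolic}. So $A$ is partially hyperbolic. Let $q$ be the projection onto $N$ along $e$, and put
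\[
u=\lim_{n\to\infty}B^{-n}qF^n .
\]
This map is continuous, $\bbZ^d$-equivariant and a finite distance from $q$, and $uF=Bu$.

If $J$ is a centre arc, then \eqref{eq:height} shows that $\length(F^nJ)=O(n\max\{1,|\lambda|\}^n)$. As $B$ expands faster than this, $u$ is constant on $J$.

Next we claim that for each $r$ there is $T$ such that
\begin{equation}\label{eq:tube}
\begin{gathered}
\text{if $|q(y)-q(x)|\leq r$ and $h(y)-h(x)\geq T$,}\\
\text{then there is a positive curve from $x$ to $y$.}
\end{gathered}
\end{equation}
Choose finitely many classes $v_i$ of positive loops at the base point which generate the lattice $\pi_1(M_0)$, and whose convex cone $K'$ contains $e$ in its interior. Each lattice point of $K'$ is a non-negative integer combination of the $v_i$ plus one of finitely many lattice vectors. So for some large $j$, every lattice point of $j\sum v_i+K'$ is the class of a positive loop at the base point. Joining $x$ and $y$ to lifts of the base point by Lemma \ref{lem:transitive} now gives \eqref{eq:tube}.

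Along a complete centre curve, $q$ is bounded and $h$ runs from $-\infty$ to $\infty$. By \eqref{eq:tube}, such a curve visits both sides of every leaf, and so crosses every leaf. Also, by \eqref{eq:tube} and Proposition \ref{prop:once}, two points of a leaf with a bounded difference in $u$ are a bounded distance apart. In particular, $u$ is proper on leaves.

Suppose that $u(x)=u(y)$ for distinct points of a leaf $L$. Then $F^nx$ and $F^ny$ stay a bounded distance apart in $\bbR^d$. After translating and taking a subsequence, $F^n(L)$ converges to a leaf $L'$ when based at $F^nx$, and to a leaf $L''$ when based at $F^ny$. A fixed complete centre curve crosses both $L'$ and $L''$. So for large $n$ it crosses the translate of $F^n(L)$ within a bounded intrinsic distance of each base point. The intrinsic distance between the base points tends to infinity, so these crossings are distinct. This contradicts Proposition \ref{prop:once}.

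Thus $u$ is injective and proper on each leaf, and so is a homeomorphism onto $N$. Property $(*)$ holds, and Propositions \ref{prop:foliation} and \ref{prop:conjugacy} apply. Every centre curve lies in a fibre of $u$, which gives unique integrability.
\end{proof}

\begin{prop}\label{prop:converse}
If $E^c$ is uniquely integrable and $f$ is leaf conjugate to $A$, then $f$ has no trap.
\end{prop}

\begin{proof}
Let $N$ be the unstable subspace of the partially hyperbolic map $A$, and let $u$ be the leaf conjugacy followed by the projection onto $N$ along the centre. The fibres of $u$ are the complete centre curves, so $u$ is injective on each leaf. By invariance of domain and (U1), there is $\varepsilon>0$ such that the image of the unit ball about $x$ in any leaf contains the $\varepsilon$-ball about $u(x)$. Since $uF=Au$ and $A$ expands $N$, (U2) shows that $u$ maps each leaf onto $N$. So every leaf meets every complete centre curve in $\bbR^d$, and hence in $M_0$.
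\end{proof}

Now suppose that every positive power of $A$ has irreducible characteristic polynomial. As in Section \ref{sec:traps}, we replace $M$ by $M_0$ and $f$ by an iterate. For $\Sigma\subset M$, write $\widetilde\Sigma=\pi^{-1}(\Sigma)$.

\begin{lem}\label{lem:sides}
Let $\Sigma$ be a non-empty union of complete positive curves which satisfies $f^{-1}(\Sigma)\subset\Sigma$ and is disjoint from some unstable manifold. Then there are a leaf $L$ disjoint from $\widetilde\Sigma$ and a finite index subgroup $\Gamma'\subset\Gamma$ such that $x$ and $x+v$ lie on the same side of $L$ for all $x\in\widetilde\Sigma$ and $v\in\Gamma'$.
\end{lem}

\begin{proof}
The family of leaves disjoint from $\widetilde\Sigma$ is mapped into itself by $\Gamma$ and by $F$. Call two points of $\widetilde\Sigma$ equivalent if no leaf in this family separates them. Then $\Gamma$ permutes the classes, and $F^{-1}$ maps each class into a class. By Proposition \ref{prop:once}(1), points at distance less than $\delta$ are equivalent. So there are finitely many classes modulo $\Gamma$, say $j$.

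Let $V(E)$ be the span of the stabiliser of a class $E$. As $E$ contains a complete positive curve, it is unbounded. It therefore contains two points whose difference is within $\delta$ of a non-zero element of $\Gamma$, and this element stabilises $E$. So $V(E)$ is a non-zero rational subspace. If $F^{-1}(E)\subset E'$, then $A^{-1}V(E)\subset V(E')$.

Start from any class $E_0$ and define $E_{i+1}\supset F^{-1}(E_i)$. Two of $E_0,\dots,E_j$ are translates of each other, so some $V(E_i)$ is invariant under a power of $A$. By irreducibility it is $\bbR^d$, and hence $V(E_j)=\bbR^d$. There are only finitely many stabilisers, so those of finite index intersect in a finite index subgroup $\Gamma''$. For any leaf $L_0$ in the family, $L=F^j(L_0)$ and $\Gamma'=A^j\Gamma''$ have the required property.
\end{proof}

\begin{prop}\label{prop:irreducible}
If every positive power of $A$ has irreducible characteristic polynomial, then $f$ has no trap.
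\end{prop}

\begin{proof}
Suppose there is a trap. After passing to an iterate, apply Lemma \ref{lem:sides} to the set $\Sigma$ of Lemma \ref{lem:trap}. If $\widetilde\Sigma\cap L^+$ is non-empty, let $U$ be the set of points reached from it by positive curves. Otherwise let $U$ be the set of points from which no positive curve reaches $\widetilde\Sigma$. In both cases $U$ is a $\Gamma'$-invariant future set with non-empty boundary.

Let $\Sigma_1$ be the union of all positive loops, so that $f^{-1}(\Sigma_1)\subset\Sigma_1$. A lift of a positive loop is translated along itself by a non-zero element of $\Gamma'$, and so cannot enter $U$ from outside. Hence $\partial U$ and all its forward iterates miss $\widetilde\Sigma_1$. By (U4), some leaf misses $\widetilde\Sigma_1$ as well. Apply Lemma \ref{lem:sides} to $\Sigma_1$, obtaining a leaf $L_1$ and a subgroup $\Gamma_1\cong\bbZ^d$.

Let $X$ be a smooth vector field with positive orbits. There is $T$ such that every orbit segment of duration $T$ meets $\Sigma_1$, since a long segment returns close to itself. The orbit of a point $x\in L_1$ thus meets $\widetilde\Sigma_1\cap L_1^+$ within time $T$, and meets $\widetilde\Sigma_1\cap L_1^-$ within backward time $T$. So for $v\in\Gamma_1$, the orbit of $x+v$ crosses $L_1$ at a time in $[-T,T]$. Call the unique crossing point $v\cdot x$.

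This defines an action of $\Gamma_1$ on $L_1$ by homeomorphisms, with $|v\cdot x-x-v|\leq C$. The action is properly discontinuous, and it is free since $\Gamma_1$ has no torsion. The quotient is an aspherical $(d-1)$-manifold with fundamental group $\bbZ^d$. This is impossible, as $H_d(\bbZ^d)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
The equivalence is Propositions \ref{prop:notrap} and \ref{prop:converse}. The two sufficient conditions are Corollary \ref{cor:wandering} and Proposition \ref{prop:irreducible}.
\end{proof}

\section{Examples}\label{sec:example}

We first construct a skew product on $\bbT^3$, and then lift it to a branched cover. Given a continuous invariant line field $E^c$, we can check partial hyperbolicity on ergodic measures. By the uniform subadditive ergodic theorem \cite{Schr}, it is enough that for each such measure, all Lyapunov exponents on $TM/E^c$ are positive and exceed the exponent on $E^c$.

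Take $A_0\in SL(2,\bbZ)$ with eigenvalues $\mu>4$ and $1/\mu$. It has at least two fixed points $p_1,p_2\in\bbT^2$. Near each of them use coordinates in which $A_0(x,y)=(\mu x,y/\mu)$. Fix a small $r>0$ and a much smaller $y_0>0$. Choose a smooth odd function $\Psi$ with $\Psi'>0$ such that
\begin{itemize}
\item $\Psi(y)=\mu y$ near $0$, and $\Psi(y)>y$ on $(0,y_0]$;
\item $\Psi'(y)\leq1/\mu$ for $|y|\geq y_0$, and $\Psi(y)=y/\mu$ for $|y|\geq r$.
\end{itemize}
Let $\rho:\bbR\to[0,1]$ be smooth, supported in $(-r,r)$, and equal to $1$ on $[-r/\mu,r/\mu]$. Define a diffeomorphism $g$ of $\bbT^2$ by
\[
g(x,y)=\bigl(\mu x,\ (1-\rho(x))\,y/\mu+\rho(x)\Psi(y)\bigr)
\]
near each $p_i$, and by $g=A_0$ elsewhere. Then $Dg\,\partial_y=\nu\,\partial_y$ for a positive function $\nu$.

Let $V$ be the union of the two boxes $|x|\leq r$, $|y|\leq y_0$. Then $g^{-1}(V)$ lies in the interior of $V$, the intersection $\bigcap_{n\geq0} g^{-n}(V)$ is $\{p_1,p_2\}$, and $\nu\leq1/\mu$ outside $V$.

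Let $\xi:\bbT^2\to\bbS^1=\bbR/\bbZ$ be a non-trivial homomorphism. The constant $b=\partial_y\xi$ is non-zero, since $\partial_y$ has irrational slope. Define $f_0:\bbT^2\times\bbS^1\to\bbT^2\times\bbS^1$ by
\[
f_0(p,\theta)=(g(p),\ 2\theta+\xi(p)).
\]
The line field spanned by $\partial_y+s(p)\partial_\theta$ is invariant when $b+2s=\nu\cdot(s\circ g)$. This equation is solved by
\[
s(p)=-\frac b2\sum_{n\geq0}2^{-n}\,\nu(p)\,\nu(gp)\cdots\nu(g^{n-1}p).
\]
The series converges locally uniformly away from $p_1$ and $p_2$, since every other orbit eventually stays outside $V$. All its terms have the same sign. Near $p_i$ we have $s(p)=-b/2+(\mu/2)s(\mu p)$, and it follows that
\begin{equation}\label{eq:slope}
c\,|p|^{\kappa-1}\leq|s(p)|\leq C\,|p|^{\kappa-1},\qquad\text{where }\kappa=\frac{\log2}{\log\mu}\in\bigl(0,\tfrac12\bigr).
\end{equation}
Let $E^c$ be spanned by $\partial_y+s\,\partial_\theta$ away from the circles $\{p_i\}\times\bbS^1$, and by $\partial_\theta$ on them.

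\begin{lem}\label{lem:ph0}
The map $f_0$ is partially hyperbolic with centre $E^c$.
\end{lem}

\begin{proof}
The line field is invariant, and it is continuous by \eqref{eq:slope}. An ergodic measure lives either over some $p_i$ or over the complement of $V$. In the first case, the centre exponent is $\log2$ and both quotient exponents are $\log\mu$. In the second case, the centre exponent is the integral of $\log\nu$, which is negative, and the quotient exponents are $\log2$ and $\log\mu$.
\end{proof}

Let $S_2\to\bbT^2$ be a double cover branched over $p_1$ and $p_2$. It has genus two, and near each branch point it has a coordinate $z$ with $z^2=x+iy$. There are finitely many such covers, so some power $g^k$ lifts to $S_2$. Near a branch point the lift is $z\mapsto\pm\mu^{k/2}z$, so it is a smooth diffeomorphism. Hence $f_0^k$ lifts to a smooth local diffeomorphism $f$ of $S_2\times\bbS^1$.

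\begin{lem}
The map $f$ is partially hyperbolic.
\end{lem}

\begin{proof}
Away from the two branch circles, lift $E^c$. Near a branch circle the lift is spanned by $v+s\,\partial_\theta$, where $v$ is the lift of $\partial_y$ and $|v|=1/(2|z|)$. By \eqref{eq:slope},
\[
|v|/|s|\leq C|z|^{1-2\kappa}\to0 \quad\text{as } z\to0 .
\]
So the line field extends continuously by $\partial_\theta$. On a branch circle the centre exponent is $k\log2$. Both quotient exponents there are $\frac k2\log\mu$, which is larger since $\mu>4$. The remaining ergodic measures are treated as in Lemma \ref{lem:ph0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The linearisation of $f_0$ has eigenvalues $\mu$, $2$ and $1/\mu$, so it is hyperbolic. Its stable line is irrational, so the centre foliation given by Theorem \ref{thm:main} has no compact leaves. The circle $\{p_1\}\times\bbS^1$ is tangent to $E^c$, and so $E^c$ is not uniquely integrable. This proves (1).

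For (2), the class of $dy$ pulls back to an eigenvector of $f^*$ with eigenvalue $\mu^{-k}$. Suppose that some foliation is tangent to the centre direction of $f$. Away from the branch circles, centre curves are the solutions of $dx=0$, $d\theta=s(x,y)\,dy$. These are unique, as $s$ does not depend on $\theta$, so they lie in leaves of the foliation.

Fix a small $y_1>0$ and a point $o\in S_2$ over $(0,-y_1)$, in the coordinates at $p_1$. For small $x\neq0$, consider the centre arc over $\{x\}\times[-y_1,y_1]$ which starts near $o$ at $\theta=0$. By \eqref{eq:slope}, $|s(x,y)|\leq C|y|^{\kappa-1}$, and also $|v|\leq|y|^{-1/2}$. Both bounds are integrable in $y$. So the arcs have bounded length, and they converge as $x\to0^+$ and as $x\to0^-$.

The two limit arcs lie in the leaf through $(o,0)$ and leave this point in the same direction, so one must contain the other. However, the segments with $x>0$ and with $x<0$ pass on opposite sides of the branch point. After reaching the branch circle, the two limit arcs therefore continue over different lifts of $\{0\}\times(0,y_1]$. Neither contains the other, so there is no such foliation.
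\end{proof}

\end{document}
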